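\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\sigb}{\sigma_{\partial}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Escobar's invariant and attachment of handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a surgery formula for the scalar-flat Yamabe invariant of manifolds with boundary, valid for all handles of codimension at least two. As an application, the invariant of a simply connected manifold of dimension $n\geq 5$ with connected boundary is at least one third of that of the ball, and the ratio tends to $1$, uniformly in the manifold, as $n\to\infty$.
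\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a compact Riemannian manifold of dimension $n\geq 3$, each of whose components has non-empty boundary. Let $H_g$ be the sum of the principal curvatures of $\pa M$, positive for a Euclidean ball. We set $c_n=\frac{n-2}{4(n-1)}$, $q=\frac{2(n-1)}{n-2}$ and
$$E_g(u)=\int_M\big(|du|^2+c_n\Scal_g u^2\big)+2c_n\int_{\pa M}H_gu^2,
\qquad \|u\|=\|u\|_{L^q(\pa M)}.$$
The {\it Sobolev trace quotient}
$$Q(M,g)=\inf_{\|u\|\neq0}\frac{E_g(u)}{\|u\|^2}\in[-\infty,\infty)$$
depends only on the conformal class of $g$. Escobar \cite{E92} introduced it in order to find scalar-flat metrics whose boundary has constant mean curvature. It is positive if and only if $g$ is conformal to a metric with positive scalar curvature and minimal boundary. By \cite{E88,Be,E92},
$$Q(M,g)\leq Q_n:=Q(B^n)=\frac{n-2}{2}\,\omega_{n-1}^{1/(n-1)},$$
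where $B^n$ is the Euclidean unit ball and $\omega_d$ is the volume of the unit $d$-sphere. We call
$$\sigb(M)=\sup_g Q(M,g)$$
the {\it Escobar invariant} of $M$.

Its counterpart for closed manifolds is the Yamabe invariant $\sigma$. Following the work of Gromov--Lawson \cite{GL1}, Schoen--Yau \cite{SY}, Kobayashi \cite{K} and Petean--Yun \cite{PY}, the effect of surgery on $\sigma$ was described in \cite{ADH1}.

\begin{theorem}{\bf (Ammann, Dahl, Humbert; 2008)}\label{adh}
For each $n\geq3$ there is $\beta_n>0$ such that $\sigma(X^\#)\geq\min(\sigma(X),\beta_n)$ whenever $X^\#$ results from a closed $n$-manifold $X$ by a surgery of codimension at least $3$.
\end{theorem}

Humbert \cite{H} proved a similar formula for handles attached to a boundary, with a threshold which is not explicit. It concerns the {\it relative} Yamabe constant, in which $E_g$ is normalized by the volume of $M$, and it is obtained by passing to the double of $M$. This reduction is not available for $\sigb$: on the double, the denominator of $Q$ becomes a norm on a hypersurface.

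Much less is known about $\sigb$. Schwartz \cite{S} treated connected sums along the boundary and showed that handlebodies have maximal invariant. Yao \cite{Y} treated interior connected sums. For handles of higher index, Lawson and Michelsohn \cite{LM} showed that mean convexity survives in codimension at least $2$, but this only controls the sign of $\sigb$. To our knowledge, no inequality for the value of $\sigb$ was available for any handle of index at least $2$. In particular it was not known whether the invariants of the simply connected $n$-manifolds with connected boundary stay away from $0$. Our main result settles both questions.

\begin{theorem}\label{main}
There are constants $\kappa_n\in(0,1]$, $n\geq4$, satisfying
$$\kappa_4>\frac14,\qquad \kappa_n>\frac13\quad(n\geq5),\qquad \lim_{n\to\infty}\kappa_n=1,$$
with the following property. If $M^\#$ is obtained from the $n$-manifold $M$ by attaching a handle of index at most $n-2$, then
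$$\sigb(M^\#)\geq\min\big(\sigb(M),\kappa_nQ_n\big).$$
\end{theorem}

Since $\sigb\leq Q_n$, the threshold is asymptotically optimal. For surgeries which do not touch the boundary, no threshold is needed at all.

\begin{theorem}\label{interior}
Let $n\geq3$. If $M^\#$ is obtained from the $n$-manifold $M$ by an interior surgery of codimension at least $3$, then $\sigb(M^\#)\geq\sigb(M)$.
\end{theorem}

Neither theorem makes an assumption on the sign of $\sigb(M)$. The first one determines the Escobar invariant of a large class of manifolds up to a factor which tends to $1$.

\begin{cor}\label{cor}
Let $M$ be compact and connected, of dimension $n\geq5$. Assume that $\pa M$ is non-empty and connected, and that $\pi_1(\pa M)\to\pi_1(M)$ is onto. Then
$$\frac13<\kappa_n\leq\frac{\sigb(M)}{Q_n}\leq1 .$$
In dimension $4$, we have $\sigb(M)>Q_4/4$ for every $M$ built from handles of index at most $2$.
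\end{cor}

For instance, the corollary applies to the complement of a ball in any simply connected closed manifold of dimension $n\geq5$, even one that has no metric of positive scalar curvature.

The bound on the index in Theorem \ref{main} is sharp. The product of a punctured $(n-1)$-torus with an interval is built from handles of index at most $n-2$, and one more handle, of index $n-1$, turns it into $T^{n-1}\times[0,1]$. This manifold has $\sigb\leq0$, because its double is a torus \cite{GL2}. On the other hand, we do not determine the best value of $\kappa_n$ in a fixed dimension.

In Section \ref{surgery} we reduce Theorem \ref{main} to a trace inequality on a family of cones. We regard a handle as one half of a surgery, as in \cite{H}, and we use the idea of \cite{ADH1} that the threshold is an infimum over model spaces. Here the cross-sections of the models are discs whose shape we are free to choose. In Section \ref{models} we make two choices. Spherical caps give the explicit constants, by means of Brendle's Sobolev inequality \cite{Br}, and they are nearly optimal in large codimension. In small codimension we use discs with a long flat collar.

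\section{Surgery}\label{surgery}

After some elementary inequalities, we define the model spaces and prove a surgery formula in terms of them. Theorem \ref{interior} is proved in Paragraph \ref{sec_int}. The Laplacian $\Delta$ is non-negative. On a non-compact manifold, $Q$ is defined with smooth functions of compact support, which need not vanish on the boundary.

\subsection{Perturbation and localization}
A {\it scale} is a positive function $\varrho$. We associate to it
$$\cN_\varrho(u)=\int_M\big(|du|^2+\varrho^{-2}u^2\big)+\int_{\pa M}\varrho^{-1}u^2 .$$
We say that $g'$ is {\it $\eta$-close} to $g$ at scale $\varrho$ if
$$|g'-g|_g\leq\eta,\qquad|\Scal_{g'}-\Scal_g|\leq\eta\varrho^{-2},\qquad|H_{g'}-H_g|\leq\eta\varrho^{-1}.$$
Suppose that this holds with $\eta\leq1/2$, and that
\begin{equation}\label{bounded}
|\Scal_g|\leq K\varrho^{-2},\qquad|H_g|\leq K\varrho^{-1}.
\end{equation}
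Then $\|u\|$ and $\cN_\varrho(u)$ change by factors $1+O(\eta)$ when $g$ is replaced by $g'$, and
\begin{equation}\label{pert}
|E_{g'}(u)-E_g(u)|\leq C(n,K)\,\eta\,\cN_\varrho(u).
\end{equation}

Let $(\chi_i)$ be a locally finite family of smooth functions with $\sum\chi_i^2=1$, and let $V=\sum|d\chi_i|^2$. Expanding the gradients, and using the triangle inequality in $L^{q/2}$, we get the standard localization formulas
\begin{equation}\label{ims}
E_g(u)=\sum_i\Big(E_g(\chi_iu)-\int V(\chi_iu)^2\Big),\qquad\sum_i\|\chi_iu\|^2\geq\|u\|^2,
\end{equation}
as well as $\sum\cN_\varrho(\chi_iu)\geq\cN_\varrho(u)$.

\begin{defn}
Let $\Lambda,\gamma>0$. A metric $g$ is {\it $(\Lambda,\gamma)$-positive} at scale $\varrho$ on an open set $U$ if
$$E_g(u)\geq\Lambda\|u\|^2\quad\text{and}\quad E_g(u)\geq\gamma\,\cN_\varrho(u)\qquad\text{for all }u\in C_c^\infty(U).$$
\end{defn}

This property is preserved if $\varrho$ is increased, or if $(g,\varrho)$ is replaced by $(t^2g,t\varrho)$ with $t$ constant.

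\begin{lemma}\label{basic}
Given $n,\Lambda,\gamma,K$ and $0<\ep<\Lambda$, there is $\eta>0$ such that the following holds at any scale $\varrho$.
\begin{enumerate}
\item If $g$ is $(\Lambda,\gamma)$-positive and satisfies \eqref{bounded}, then every metric which is $\eta$-close to $g$ is $(\Lambda-\ep,\gamma/2)$-positive.
\item If $g$ is $(\Lambda,\gamma)$-positive near the support of each $\chi_i$ and $V\leq\eta\varrho^{-2}$, then $g$ is $(\Lambda-\ep,\gamma/2)$-positive.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case \eqref{pert} gives $E_{g'}\geq(1-C\eta/\gamma)E_g$. In the second case \eqref{ims} gives $E_g(u)\geq(1-\eta/\gamma)\sum E_g(\chi_iu)$.
\end{proof}

We also use Hardy's inequality. If $p\geq3$, $\delta\geq0$ and $f$ is smooth and vanishes for large $r$, an integration by parts yields
\begin{equation}\label{hardy}
\int_\delta^\infty f^2r^{p-3}\,dr\leq\frac4{(p-2)^2}\int_\delta^\infty (f')^2r^{p-1}\,dr .
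\end{equation}
No condition is needed at $r=\delta$.

\begin{lemma}\label{coercive}
Let $M$ be compact with $Q(M,g)>-\infty$. Then $E_g$ is positive definite on $H^1_0(M)$. Let moreover $S$ be a closed submanifold of codimension at least $3$ in $M$, lying either in the interior or in the boundary. Let $r$ be the radial coordinate on a tubular neighborhood $\{r<r_0\}$ of $S$, and let $\varrho$ be equal to $r$ there and to $r_0$ elsewhere. Then there is $C$ such that
\begin{equation}\label{coer}
\cN_\varrho(u)\leq C\big(E_g(u)+C\|u\|^2\big)\qquad\text{for all }u\in C^\infty(M).
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi\geq0$ be a first Dirichlet eigenfunction of $\Delta+c_n\Scal_g$. If its eigenvalue is negative, then $E_g(1+t\phi)\to-\infty$ as $t\to\infty$. The same is true if it is zero, since the coefficient of $t$ is then $2\int_{\pa M}\pa_\nu\phi<0$, with $\nu$ the outer normal. Both cases contradict $Q>-\infty$.

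By \eqref{hardy} and the trace inequality on the half-spheres normal to $S$, we have $\cN_\varrho(u)\leq C\|u\|_{H^1}^2$. If \eqref{coer} were false, there would thus be functions $u_i$ with $\|u_i\|_{H^1}=1$ and $E_g(u_i)+i\|u_i\|^2\leq1/i$. A weak limit $u$ of a subsequence lies in $H^1_0$ and has $E_g(u)\leq0$, so $u=0$. The embeddings of $H^1$ into $L^2(M)$ and $L^2(\pa M)$ are compact, so $E_g(u_i)\to1$ along this subsequence. This is a contradiction.
\end{proof}

In the situation of the lemma, it follows that if $V\leq\eta\varrho^{-2}$ and $C\eta<1$, then
\begin{equation}\label{outer}
E_g(u)-\int Vu^2\geq Q_\eta\|u\|^2,\qquad Q_\eta:=(1-C\eta)Q(M,g)-C^2\eta .
\end{equation}

\subsection{The model spaces}
Consider a handle $D^{k+1}\times D^m$, attached along $S^k\times D^m$, where
$$n=k+m+1,\qquad k\geq0,\qquad m\geq2 .$$
Its index is $k+1$ and its codimension is $m$. We identify $D^m$ with the hemisphere $S^m_+$.

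A {\it link} is a metric $h$ on $D^m$ with $\Scal_h\geq m(m-1)$ and $H_h\geq0$. To a link we associate the cone and the model space
$$C(h)=\big((0,\infty)\times D^m,\ dr^2+r^2h\big),\qquad Z(h)=\R^k\times C(h).$$
Their scalar curvature $(\Scal_h-m(m-1))/r^2$ and their mean curvature $H_h/r$ are non-negative. When $h$ is the round hemisphere, $Z(h)$ is the half-space $\R^n_+$ with a boundary subspace $\R^k$ removed.

\begin{defn}
A {\it pinching path} is a smooth family of links $(h_s)_{0<s\leq1}$ such that
\begin{itemize}
\item $h_1$ is the round hemisphere;
\item as $s\to0$, the metrics $s^{-2}h_s$ converge smoothly to a metric $h_0$ for which $\Scal_{h_0}$ and $H_{h_0}$ do not both vanish identically.
\end{itemize}
We set
$$\Lambda_{n,m}=\sup\ \inf_{0<s\leq1}Q(Z(h_s)),$$
the supremum being taken over all pinching paths.
\end{defn}

Note that $\Lambda_{n,m}\leq Q(Z(h_1))\leq Q_n$. Proposition \ref{caps} below shows that $\Lambda_{n,m}>0$ for $n\geq4$.

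\begin{lemma}\label{modelpos}
Let $(h_s)$ be a pinching path with $Q(Z(h_s))\geq\Lambda>0$ for all $s$.
\begin{enumerate}
\item For each $a>0$ there is $\gamma>0$ such that $Z(h_s)$ is $(\Lambda,\gamma)$-positive at scale $r$ for all $s\in[a,1]$.
\item The cylinder $Y=\R^{k+1}\times(D^m,h_0)$ is $(\Lambda,\gamma)$-positive at scale $1$ for some $\gamma>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $Z(h_s)$ we have $E(u)\geq\int|du|^2$. This controls $\int u^2/r^2$, by \eqref{hardy} with $p=m+1$. The trace inequality on $(D^m,h_s)$ then controls the boundary term of $\cN_r$, uniformly for $s\in[a,1]$. This proves (1).

In the coordinate $r'=r-1/s$, the metric of $Z(h_s)$ is $dx^2+dr'^2+(1+sr')^2s^{-2}h_s$. It converges to that of $Y$ on compact sets, so $Q(Y)\geq\Lambda$. The functions $\Scal_{h_0}$ and $H_{h_0}$ are non-negative and not both zero. Hence the part of $E$ tangent to $D^m$ is coercive on $H^1(D^m)$, and (2) follows.
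\end{proof}

\subsection{Attachment of a handle}
\subsubsection{Statement of the result}

\begin{theorem}\label{handle}
Let $n\geq4$, and let $M^\#$ be obtained from $M$ by attaching a handle of codimension $m\in\{2,\dots,n-1\}$. For every metric $g$ on $M$ and every $\ep>0$, there is a metric $g^\#$ on $M^\#$ such that
$$Q(M^\#,g^\#)\geq\min\big(Q(M,g),\Lambda_{n,m}\big)-\ep .$$
\end{theorem}

\subsubsection{Proof of Theorem \ref{handle}}
We may assume that $Q(M,g)>-\infty$. Fix a pinching path and $\Lambda>0$ with $Q(Z(h_s))\geq\Lambda$ for all $s$. We shall bound $Q(M^\#,g^\#)$ below by $\min(Q(M,g),\Lambda)$, up to an arbitrarily small error. Fix a small $\ep>0$ and a smooth non-decreasing function $\varphi$ on $\R$ with $\varphi=1$ for $r\leq0$ and $\varphi=r$ for $r\geq2$.

\smallskip\noindent{\it Step 1: from a thin cone to a cylinder.} We claim that for some small $a>0$ the metric
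$$G_a=dx^2+dr^2+\varphi(r)^2h_a\quad\text{on }\R^k\times\R\times D^m$$
is $(\Lambda-\ep,\gamma)$-positive at scale $\varphi$, for some $\gamma>0$.

Put $\tau=\int_0^rdr/\varphi$. Choose functions $\chi_i(\tau)$ with $\sum\chi_i^2=1$, supported in $\tau$-intervals of length $l\leq1$, such that
$$V\leq C(l\varphi)^{-2}=C(a/l)^2(a\varphi)^{-2}.$$
Let $r_*$ be a point of one of these intervals. After dividing $G_a$ by $(a\varphi(r_*))^2$ and rescaling $x$ and $r$, we find on this interval the metric $dx^2+dr^2+f^2a^{-2}h_a$, where
$$|f-1|\leq Cl,\qquad|f'|+|f''|\leq Ca .$$
The constants do not depend on the interval, since $\varphi'$ and $\varphi\varphi''$ are bounded. If $l$ and $a$ are small, this metric is as close to $Y$ as we wish. By Lemmas \ref{modelpos}(2) and \ref{basic}(1), $G_a$ is then $(\Lambda-\ep/2,\gamma')$-positive at scale $a\varphi$ on each interval, with $\gamma'$ independent of $l$ and $a$. We fix $l$ and take $a/l$ small. Lemma \ref{basic}(2) proves the claim at scale $a\varphi$, and hence at scale $\varphi$.

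\smallskip\noindent{\it Step 2: the neck.} Let $\varsigma:\R\to[a,1]$ be smooth, equal to $a$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For a large number $L$, put $s(r)=\varsigma(L^{-1}\log r)$ for $r\geq1$ and $s(r)=a$ for $r\leq1$. Define
$$P=\big(\R\times D^m,\ dr^2+\varphi(r)^2h_{s(r)}\big).$$
It is a cylinder for $r\leq0$ and a piece of $\R^{m+1}_+$ for $r\geq r_1:=e^{2L}$.

For a large $l'$, choose $\chi_0(r)$ supported in $\{r<e^{2l'}\}$ and $\chi_i(r)$, $i\geq1$, supported in $\{il'<\log r<(i+2)l'\}$, with $\sum\chi_i^2=1$ and $V\leq C(l'\varphi)^{-2}$. If $L\geq2l'$, the metric of $\R^k\times P$ equals $G_a$ on the support of $\chi_0$. On the support of any other $\chi_i$, it is $(Cl'/L)$-close at scale $r$ to some $Z(h_s)$ with $s\in[a,1]$. We take first $l'$ and then $L/l'$ large. By Step 1 and Lemmas \ref{modelpos}(1) and \ref{basic}, the manifold $\R^k\times P$ is $(\Lambda-2\ep,\gamma)$-positive at scale $\varphi$, for some new $\gamma>0$. It also satisfies \eqref{bounded} at this scale. From now on $P$ is fixed.

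\smallskip\noindent{\it Step 3: flattening the metric near the attaching sphere.} Let $S\subset\pa M$ be the attaching sphere. Orthonormalize its framing and add the inner normal of $\pa M$. Fermi coordinates identify a neighborhood of $S$ with $S\times\{y\in\R^{m+1}_+:|y|<r_0\}$, and we write $r=|y|$. The metrics $g$ and $g^0=g|_S+dy^2$ agree along $S$.

Let $\zeta$ be a cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $b$, the metric $g_b=g+\zeta(r/b)(g^0-g)$ satisfies
$$|g_b-g|\leq Cb,\qquad|\Scal_{g_b}-\Scal_g|\leq C/b,\qquad|H_{g_b}-H_g|\leq C,$$
and equals $g$ for $r\geq2b$. So it is $Cb$-close to $g$ at the scale of Lemma \ref{coercive}. By \eqref{pert} and \eqref{coer}, $\liminf_{b\to0}Q(M,g_b)\geq Q(M,g)$. Decreasing $r_0$, we may therefore assume that
$$g=g|_S+dr^2+r^2h_1\qquad\text{on }\{0<r<r_0\}=S\times(0,r_0)\times D^m .$$

\smallskip\noindent{\it Step 4: gluing.} Let $\cD=D^{k+1}\cup(S\times[0,r_0))$. Give it a metric $g_\cD$ which equals $g|_S+dr^2$ on a collar $S\times(-1,r_0)$, and extend $r$ by $-1$ to the rest of $\cD$. The manifold $M^\#$ is the union of $M\setminus S$ and $\cD\times D^m$, glued along $\{0<r<r_0\}$. For $0<\delta<r_0/r_1$, put $\varphi_\delta(r)=\delta\varphi(r/\delta)$ and
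$$g_\delta=g_\cD+\varphi_\delta(r)^2h_{s(r/\delta)}\quad\text{on }\cD\times D^m .$$
This agrees with $g$ for $r\geq\delta r_1$, so it extends to a metric $g_\delta$ on $M^\#$.

Cover $\cD$ by finitely many charts in which $g_\cD$ is uniformly close to the Euclidean metric. We use products of a small ball in $S$ with $(-1,r_0)$, and small balls in the interior of $D^{k+1}$. Over each chart we compare $g_\delta$ with a piece of $\R^k\times\delta P$, where $\delta P$ is $P$ with its lengths multiplied by $\delta$. The mean curvatures are equal, and the scalar curvatures differ by the bounded function $\Scal_{g_\cD}$. Fix functions $\chi_i$ on $\cD$ subordinate to these charts, with $\sum\chi_i^2=1$ and bounded gradients. On $\{r<b\}$ we have $\varphi_\delta\leq2b$ as soon as $\delta\leq b$. So on this set both $|\Scal_{g_\cD}|$ and $\sum|d\chi_i|^2$ are at most $Cb^2\varphi_\delta^{-2}$. By Step 2 and Lemma \ref{basic}, we can fix $b<r_0$ so small that, for all small $\delta$,
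\begin{equation}\label{inner}
g_\delta\text{ is }(\Lambda-3\ep,\gamma/4)\text{-positive at scale }\varphi_\delta\text{ on }\{r<b\}.
\end{equation}

Let $\eta>0$ be small. Using functions of $\log r$, we find $b'\in(0,b/2)$ and new functions $\chi_0,\chi_1$ on $M^\#$ with $\chi_0^2+\chi_1^2=1$ and $V\leq\eta r^{-2}$, such that $\chi_0=0$ for $r\leq b'$ and $\chi_1$ is supported in $\{r\leq b/2\}$. Take $\delta<b'/r_1$. Then $\chi_0u$ can be viewed as a function on $(M,g)$, and $\varphi_\delta=r$ on the support of $V$. By \eqref{ims}, \eqref{outer} and \eqref{inner},
$$E_{g_\delta}(u)\geq Q_\eta\|\chi_0u\|^2+\Lambda_\eta\|\chi_1u\|^2,\qquad\Lambda_\eta:=(1-4\eta/\gamma)(\Lambda-3\ep)>0 .$$
The right-hand side is at least $\min(Q_\eta,\Lambda_\eta)\|u\|^2$. If $Q_\eta\geq0$ this follows from \eqref{ims}, and if $Q_\eta<0$ it follows from $\|\chi_0u\|\leq\|u\|$. Since $\eta$ and $\ep$ are arbitrarily small, the theorem is proved. \qed

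\subsection{Proof of Theorem \ref{interior}}\label{sec_int}
Let $g$ be a metric with $Q(M,g)>-\infty$. By Lemma \ref{coercive}, the first Dirichlet eigenvalue of $\Delta+c_n\Scal_g$ is positive. So the solution of $\Delta v+c_n\Scal_gv=1$ with $v=1$ on $\pa M$ is positive. Replacing $g$ by $v^{4/(n-2)}g$, we may assume that $\Scal_g>0$.

Let $r$ be the distance to the surgery sphere, and let $\{r<r_0\}$ be a tubular neighborhood disjoint from $\pa M$. By \cite{GL1}, for each small $\delta>0$ the manifold $M^\#$ has a metric $g_\delta$ of positive scalar curvature which equals $g$ on $M_\delta=M\setminus\{r<\delta\}$. Let $E'$ be the form $E_g$ with its interior integral restricted to $M_\delta$. No term is added on $\{r=\delta\}$. Then $E_{g_\delta}(u)\geq E'(u)$ for all $u$.

Choose $\chi_0,\chi_1$ as in Step 4, with $V\leq\eta r^{-2}$, $\chi_1$ supported in $\{r<r_0\}$, and $\chi_0=0$ for $r\leq b'$. Take $\delta<b'$. By \eqref{hardy}, with $p$ the codimension,
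$$\int_{M_\delta}r^{-2}(\chi_1u)^2\leq C\int_{M_\delta}|d(\chi_1u)|^2\leq CE'(\chi_1u),$$
where $C$ is independent of $\delta$ and $\eta$. For small $\eta$, the term of \eqref{ims} which contains $\chi_1$ is therefore non-negative. As $\chi_0=1$ on $\pa M$, inequality \eqref{outer} gives $E'(u)\geq Q_\eta\|u\|^2$. Letting $\eta\to0$, we obtain $\sigb(M^\#)\geq Q(M,g)$. \qed

\section{Estimates for the model spaces}\label{models}

\subsection{Statement of the results}
We set
$$t_n=\frac{(n-1)(n-3)}{(n-2)^2}\left(\frac{|B^{n-1}|}{\omega_{n-1}}\right)^{\frac1{n-1}},\qquad b_{n,m}=1+\frac{m-1}{n-1}.$$

\begin{prop}\label{caps}
For $n\geq4$ and $2\leq m\leq n-1$,
$$\frac{\Lambda_{n,m}}{Q_n}\geq t_n\left(1+\frac{b_{n,m}^2}{2m-3}\right)^{-1/2}.$$
\end{prop}

\begin{prop}\label{collars}
For each fixed $m\geq2$, we have $\Lambda_{n,m}/Q_n\to1$ as $n\to\infty$.
\end{prop}

\subsection{Proof of Proposition \ref{caps}}
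Let $h_s$ be the geodesic ball $B_\theta\subset S^m$ of radius $\theta=\pi s/2$, identified with the hemisphere by rescaling the radial coordinate. This is a pinching path, and $h_0$ is a flat disc. The space $Z=Z(h_s)$ is a convex cone in $\R^n$ with its edge removed. We use the notation
$$d=n-1,\qquad\mu=\frac{m-1}2,\qquad\alpha=\frac{n-2}{n-1},\qquad\beta=\frac{n-3}{n-2}\leq\alpha .$$
The mean curvature of $\pa Z$ is $H=2\mu\cot\theta/r$.

We shall compare $E$ with the square root of an operator on $\pa Z$. An inequality of a similar form, between the trace quotient of a Poincar\'e--Einstein manifold and the Yamabe constant of its boundary, is proved in \cite{CLW} by a different method.

\subsubsection{A fractional Sobolev inequality on the boundary}
Brendle \cite{Br} proved that every non-negative $C^1$ function $f$ with compact support on a hypersurface of $\R^{d+1}$ satisfies
$$\int\sqrt{|df|^2+H^2f^2}\geq d\,|B^d|^{1/d}\,\|f\|_{L^{d/(d-1)}}.$$
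Taking $f=|u|^{2/\beta}$ and applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{ms}
\int_{\pa Z}\Big(|du|^2+\frac{\beta^2}4H^2u^2\Big)\geq\mathsf S\,\|u\|_{L^{2d/(d-2)}}^2,\qquad\mathsf S^{1/2}=\frac{\beta d}2|B^d|^{1/d}=t_nQ_n .
\end{equation}

Dividing the metric of $Z$ by $r^2$ gives $\Hy^{k+1}\times B_\theta$, whose boundary is
$$\Sigma=\Hy^{k+1}\times S^{m-1}(\sin\theta).$$
The operator $X=\Delta_{\Hy^{k+1}}-k^2/4$ is non-negative, and $\Delta_{\Hy^{k+1}}r^j=j(k-j)r^j$. Hence the substitution $u=r^{-(d-2)/2}v$ turns \eqref{ms} into
$$\langle Av,v\rangle_{L^2(\Sigma)}\geq\mathsf S\,\|v\|^2_{L^{2d/(d-2)}(\Sigma)},$$
where
$$A=X+\frac{\Delta_{S^{m-1}}}{\sin^2\theta}+\Big(\mu-\frac12\Big)^2+\beta^2\mu^2\cot^2\theta .$$
For $\ep>0$, the operator $(A+\ep)^{-z/2}$ is an isometry of $L^2$ when $\operatorname{Re}z=0$. It maps $L^2$ to $L^{2d/(d-2)}$ with norm at most $\mathsf S^{-1/2}$ when $\operatorname{Re}z=1$. By Stein's interpolation theorem \cite{St}, at $z=1/2$ it maps $L^2$ to $L^q$ with norm at most $\mathsf S^{-1/4}$. Letting $\ep\to0$,
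\begin{equation}\label{frac}
\langle A^{1/2}v,v\rangle_{L^2(\Sigma)}\geq t_nQ_n\,\|v\|_{L^q(\Sigma)}^2 .
\end{equation}

\subsubsection{Separation of variables}
Now let $u\in C_c^\infty(Z)$ and write $u=r^{-(n-2)/2}v$. Then $\|u\|=\|v\|_{L^q(\Sigma)}$ and
$$E(u)=\int_{\Hy^{k+1}\times B_\theta}\big(vXv+|d_{B_\theta}v|^2+\mu^2v^2\big)+\alpha\mu\cot\theta\int_\Sigma v^2 .$$
We decompose $v$ according to the spectral value $\xi^2$ of $X$ and the eigenvalue $\ell(\ell+m-2)$ of $\Delta_{S^{m-1}}$. Let $\phi>0$ be the solution of
$$\phi''+2\mu\cot t\,\phi'=\Big(\xi^2+\mu^2+\frac{\ell(\ell+m-2)}{\sin^2t}\Big)\phi$$
which is $t^\ell$ times a smooth even function. Put
$$c=\cos\theta,\qquad\lambda=\sin\theta\,\frac{\phi'(\theta)}{\phi(\theta)},\qquad\Gamma=\lambda+\alpha\mu c .$$
By the Dirichlet principle on $B_\theta$, the energy $E(u)$ is at least the quadratic form of $v|_\Sigma$ with multiplier $\Gamma/\sin\theta$. The multiplier of $A$ is $\hat A/\sin^2\theta$, where
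$$\hat A=\xi^2\sin^2\theta+\ell(\ell+m-2)+\Big(\mu-\frac12\Big)^2(1-c^2)+\beta^2\mu^2c^2 .$$
In view of \eqref{frac}, it remains to prove that $\Gamma\geq0$ and that
\begin{equation}\label{symbol}
\hat A\leq\Big(1+\frac{b_{n,m}^2}{2m-3}\Big)\Gamma^2 .
\end{equation}

\subsubsection{Proof of \eqref{symbol}}
Let $\nu=\ell+\mu\geq\frac12$. The function $p=\phi'/\phi-\ell\cot t$ is smooth and odd, and it satisfies
\begin{equation}\label{riccati}
p'+p^2+2\nu p\cot t=\xi^2+\nu^2 .
\end{equation}
We claim that
\begin{equation}\label{mono}
p>0\quad\text{and}\quad p'\leq\frac p{\sin t}\qquad\text{on }(0,\pi/2].
\end{equation}
Write $p=y\tan(t/2)$ and $x=\tan^2(t/2)$. Then \eqref{riccati} becomes
\begin{equation}\label{yeq}
\tan(t/2)\,y'=\xi^2+\nu^2-\Big(\nu+\frac12\Big)y-xy\Big(y-\nu+\frac12\Big).
\end{equation}
We have $y(0)=(\xi^2+\nu^2)/(\nu+\frac12)>\nu-\frac12$. Where $y=\nu-\frac12$, the right-hand side of \eqref{yeq} equals $\xi^2+\frac14>0$. Hence $y>\nu-\frac12\geq0$ everywhere.

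Next, write $y=y(0)+y_1x+O(x^2)$. Equation \eqref{yeq} gives
$$\Big(\nu+\frac32\Big)y_1=-y(0)\Big(y(0)-\nu+\frac12\Big)<0,$$
so $y'<0$ for small $t>0$. At a first zero of $y'$ we would have $y''\geq0$, whereas differentiating \eqref{yeq} there gives $y''<0$. So $y'<0$ on $(0,\pi/2]$. Since $p'=\tan(t/2)\,y'+p/\sin t$, this proves \eqref{mono}.

Let $\hat p=p(\theta)\sin\theta$, so that $\lambda=\hat p+\ell c\geq\hat p>0$. From \eqref{riccati} and \eqref{mono},
$$\xi^2\sin^2\theta\leq(\hat p+\nu c)^2+\hat p-\nu^2\leq(\lambda+\mu c)^2+\lambda-\nu^2 .$$
Write $b=b_{n,m}=1+2\mu(1-\alpha)$. Using $\ell(\ell+m-2)\leq\nu^2-\mu^2$ and $\beta\leq\alpha$, we obtain
\begin{align*}
\hat A&\leq\lambda^2+2\mu c\lambda+\beta^2\mu^2c^2+\lambda-\Big(\mu-\frac14\Big)(1-c^2)\\
&\leq\Gamma^2+b\lambda-\Big(\mu-\frac14\Big)(1-c^2)\\
&=\Gamma^2+b\Gamma-b\alpha\mu c-\Big(\mu-\frac14\Big)(1-c^2).
\end{align*}
We have $b\alpha\geq8/9$ if $m=2$, and $b\alpha\geq1$ if $m\geq3$. In both cases $b\alpha\mu\geq\mu-\frac14$. Since $c+1-c^2\geq1$, it follows that
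$$\hat A\leq\Gamma^2+b\Gamma-\Big(\mu-\frac14\Big)\leq\Big(1+\frac{b^2}{4\mu-1}\Big)\Gamma^2 .$$
As $4\mu-1=2m-3$, this is \eqref{symbol}. \qed

\subsection{Proof of Proposition \ref{collars}}
In this paragraph $m$ is fixed. For a link $h$ and $v\in C_c^\infty(C(h))$, let
$$e(v)=\int_{C(h)}\Big(|dv|^2+\frac18\Scal\,v^2\Big)+\frac14\int_{\pa C(h)}Hv^2 .$$
The proposition follows from two lemmas on this form, neither of which involves $n$.

\begin{lemma}\label{crude}
For every pinching path there is $K>0$ such that
$$e(v)\geq K\|v\|^2_{L^{2m/(m-1)}(\pa C(h_s))}\qquad\text{for all }s\text{ and all }v .$$
\end{lemma}

\begin{lemma}\label{gap}
For every $\ep>0$ there is a pinching path such that, for all $s$, all $v$ and all $\eta>0$,
\begin{equation}\label{nobound}
e(v)+\eta^2\int_{C(h_s)}v^2\geq(1-\ep)\,\eta\int_{\pa C(h_s)}v^2 .
\end{equation}
\end{lemma}

\subsubsection{The lemmas imply the proposition}
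We combine the two inequalities through mixed norms, as is done for products of closed manifolds in \cite{ADH2}. Take the path of Lemma \ref{gap} and assume that $k=n-m-1\geq2$. Write $q_j=2j/(j-1)$, and denote the points of $\pa Z(h_s)$ by $(x,\omega)\in\R^k\times\pa C(h_s)$.

Since $c_n\geq1/8$ and the curvature terms are non-negative,
$$E(u)\geq\int_{\R^k}e(u(x,\cdot))\,dx+\int|d_xu|^2 .$$
Lemma \ref{crude} and Minkowski's inequality give
$$E(u)\geq K\|u\|^2_{L^2_xL^{q_m}_\omega}\geq K\|u\|^2_{L^{q_m}_\omega L^2_x}.$$
The sharp trace inequality \cite{E88,Be} states that $\langle\Delta^{1/2}f,f\rangle\geq Q_{k+1}\|f\|^2_{L^{q_k}}$ on $\R^k$. We take the Fourier transform in $x$ and apply \eqref{nobound} with $\eta$ the length of the frequency. This gives
$$E(u)\geq(1-\ep)\int_{\pa C(h_s)}\langle\Delta_x^{1/2}u,u\rangle\,d\omega\geq(1-\ep)\,Q_{k+1}\|u\|^2_{L^2_\omega L^{q_k}_x}.$$
By H\"older's inequality in each variable,
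$$\|u\|\leq\|u\|_{L^2_\omega L^{q_k}_x}^{k/(n-1)}\,\|u\|_{L^{q_m}_\omega L^2_x}^{m/(n-1)} .$$
Therefore
$$\Lambda_{n,m}\geq\big((1-\ep)Q_{n-m}\big)^{1-\frac m{n-1}}K^{\frac m{n-1}} .$$
Stirling's formula gives $Q_n\sim\frac12\sqrt{2\pi en}$, and $K$ does not depend on $n$. So $\liminf\Lambda_{n,m}/Q_n\geq1-\ep$. \qed

\subsubsection{Proof of Lemma \ref{crude}}
First,
\begin{equation}\label{thinhardy}
\int_{C(h_s)}\frac{v^2}{(sr)^2}\leq Ce(v)
\end{equation}
with $C$ independent of $s$. For $s$ bounded away from $0$ this follows from \eqref{hardy}. For small $s$ we argue on each slice $\{r\}\times D^m$. After rescaling by $1/(sr)$, the tangential part of $e$ converges to the form $\int(|dv|^2+\frac18\Scal_{h_0}v^2)+\frac14\int_{\pa D^m}H_{h_0}v^2$, which is coercive.

Cut the cone into the slabs $(1+s)^i\leq r\leq(1+s)^{i+1}$, $i\in\mathbb Z$. Rescaled by $s^{-1}(1+s)^{-i}$, these are uniformly bi-Lipschitz to $[0,1]\times D^m$. On each slab, the trace theorem bounds the square of the $L^{q_m}$-norm of $v$ on $\pa C(h_s)$ by $C\int(|dv|^2+(sr)^{-2}v^2)$. We sum over $i$, using $q_m\geq2$ and \eqref{thinhardy}. \qed

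\subsubsection{Proof of Lemma \ref{gap}}
On a product half-cylinder, \eqref{nobound} holds with $\ep=0$. We build cones which contain a long, nearly product collar, and close them with the torpedo cap of \cite{GL1}.

\smallskip\noindent{\it A two-parameter family of links.} Fix a smooth concave function $\psi:[0,\infty)\to[0,1]$ with $\psi(x)=x$ for $x\leq1/2$ and $\psi(x)=1$ for $x\geq2$. Let $0<c\leq2$ and $0<T<\pi/2$. On the planar sector
$$(w,z)=(r\cos t,r\sin t),\qquad r>0,\quad0\leq t\leq T,$$
we define
$$\delta=w\sin T-z\cos T,\qquad x=\frac\delta{cw}\in\Big[0,\frac1c\Big],\qquad\rho=cw\,\psi(x).$$
The function $\rho$ is homogeneous of degree one. Near the ray $t=T$ it equals $\delta$, the distance to this ray. So $dw^2+dz^2+\rho^2g_{S^{m-1}}$ is the cone over a smooth metric
$$h_{c,T}=dt^2+J(t)^2g_{S^{m-1}},\qquad J(t)=c\cos t\;\psi\Big(\frac{\sin(T-t)}{c\cos t}\Big),$$
on a disc whose boundary is $\{t=0\}$. We identify this disc with $D^m$ by rescaling $T-t$ linearly. For $c=2$ we get the cap $B_T$, and in that case we also allow $T=\pi/2$.

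Let us check that $h_{c,T}$ is a link. The function $\rho$ is concave, because $\psi$ is. Moreover
$$|d\rho|\leq F(x):=c\big(\psi(x)-x\psi'(x)\big)+\psi'(x).$$
Here $F(0)=1$ and $F'=(1-cx)\psi''\leq0$ on $[0,1/c]$, so $|d\rho|\leq1$. The scalar curvature of the cone,
$$-2(m-1)\frac{\rho_{ww}+\rho_{zz}}\rho+(m-1)(m-2)\frac{1-|d\rho|^2}{\rho^2},$$
is therefore non-negative. So is its mean curvature $-(m-1)\rho_z/\rho$, since
\begin{equation}\label{rhoz}
\rho_z=-\psi'(x)\cos T\in[-\cos T,0].
\end{equation}
The volume element of the cone is $\rho^{m-1}dw\,dz$ times that of $S^{m-1}$, and its boundary is $\{z=0\}$.

We shall use two inequalities on an interval:
\begin{align}
\int_0^l(f'^2+\eta^2f^2)&\geq\eta\tanh(\eta l)\,f(0)^2,\label{line1}\\
\int_0^l(f'^2+\eta^2f^2)+b f(l)^2&\geq\eta\tanh(bl)\,f(0)^2\qquad(b>0).\label{line2}
\end{align}
The first is the Dirichlet principle. The second follows from the first if $\eta\geq b$, and from $f'^2+\eta^2f^2\geq-\eta(f^2)'$ if $\eta\leq b$.

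\smallskip\noindent{\it Case 1: $c$ and $c/T$ are small.} Suppose that $T\geq Lc$ with $L>3$. Put $\lambda=c\cos T$, $T'=T-3\lambda$ and $t=T-\lambda y$. For $0\leq y\leq3$ we have
$$\frac{\cos t}{\cos T}=\cos(\lambda y)+c\sin T\,\frac{\sin(\lambda y)}\lambda=1+O(c),$$
together with all derivatives, uniformly in $T$. As $c\to0$, the metric $\lambda^{-2}h_{c,T}$ on $\{t\geq T'\}$ therefore converges smoothly, and uniformly in $T$, to
$$dy^2+\psi(y)^2g_{S^{m-1}},\qquad0\leq y\leq3 .$$
This limit has non-negative scalar curvature, which is positive somewhere. Hence there are $b_*,c_*>0$, depending only on $m$ and $\psi$, such that for $c\leq c_*$ the link $h=h_{c,T}$ satisfies
\begin{equation}\label{capineq}
\int_{\{t\geq T'\}}\Big(|dv|^2+\frac18\big(\Scal_h-m(m-1)\big)v^2\Big)\geq\frac{b_*}\lambda\int_{\{t=T'\}}v^2 .
\end{equation}
The quantity $x$ decreases with $t$, and it equals $3+O(c)$ at $t=T'$. Decreasing $c_*$, we may thus assume that $\rho=cw$ for $t\leq T'$.

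Let $l(w)=w\tan T'\geq(L-3)cw$. On the ray $t=T'$ we have $r\lambda\leq cw$ and $dr\geq dw$. Integrating \eqref{capineq} in $r$, we see that the region $\{t\geq T'\}$ contributes at least
$$\int_{S^{m-1}}\int_0^\infty\frac{b_*}{cw}\,v(w,l(w))^2\,(cw)^{m-1}\,dw$$
to $e(v)$. In the region $\{t\leq T'\}$ the density $(cw)^{m-1}$ does not depend on $z$. We apply \eqref{line2} on each segment $0\leq z\leq l(w)$, with $b=b_*/(cw)$. This proves \eqref{nobound} with the factor $\tanh(b_*(L-3))$.

We now fix $L$ so that this factor is at least $1-\ep$, and we put $c_0=\min(c_*,1/L)$.

\smallskip\noindent{\it Case 2: $c_0\leq c\leq2$ and $T$ is close to $\pi/2$.} Suppose that $T\geq1$. Since $\psi(x)\geq\frac12\min(x,1)$, we have $\rho(w,0)\geq c_0w/2$. Moreover, on $0\leq t\leq1/2$ the function $J$ lies between two positive constants depending only on $c_0$. So \eqref{hardy} and the trace inequality on this interval give
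\begin{equation}\label{tracehardy}
\int_{\{z=0\}}\frac{v^2}w\leq K_0\int|dv|^2,
\end{equation}
with $K_0$ independent of $c$ and $T$.

Let $0<\ep'<1$. Choose $R$ with $\tanh(R\ep'/K_0)\geq1-\ep'$, and then $T_1\in[1,\pi/2)$ with $R\cos T_1\leq\ep'c_0/2$. Let $T\geq T_1$. By \eqref{rhoz}, the segments $0\leq z\leq Rw$ stay in the sector, and $\rho\geq(1-\ep')\rho(w,0)$ along them. Applying \eqref{line1} on these segments, we get
$$(1-\ep')^m\,\eta\int_{\{z=0,\ \eta w\geq\ep'/K_0\}}v^2\leq\int\big(|dv|^2+\eta^2v^2\big).$$
On the rest of the boundary, \eqref{tracehardy} gives
$$\eta\int_{\{z=0,\ \eta w\leq\ep'/K_0\}}v^2\leq\ep'\int|dv|^2 .$$
Adding the two estimates yields \eqref{nobound} with the factor $((1-\ep')^{-m}+\ep')^{-1}$. We fix $\ep'$ so that this is at least $1-\ep$.

\smallskip\noindent{\it The path.} In the $(c,T)$-plane, follow the polygon
$$(2,\pi/2)\longrightarrow(2,T_1)\longrightarrow(c_0,T_1)\longrightarrow(c_0,Lc_0)\longrightarrow(0,0),$$
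without its final point. Parametrize it smoothly by $s\in(0,1]$, stationary at the corners and with $c=s$ for small $s$. It starts at the hemisphere. The first two segments fall under Case 2, and the last two under Case 1. On the last segment $T=Lc$, so $c^{-2}h_{c,T}$ converges to $dy^2+\psi(y)^2g_{S^{m-1}}$ on $0\leq y\leq L$. The scalar curvature of this metric is not identically zero. We have thus built a pinching path satisfying \eqref{nobound}. \qed

\subsection{Proof of Theorem \ref{main}}
We define
$$\kappa_n=\min_{2\leq m\leq n-1}\Lambda_{n,m}/Q_n .$$
For handles of index $1,\dots,n-2$, the inequality follows from Theorem \ref{handle}. A handle of index $0$ adds a disjoint ball, and $Q(M\amalg B^n)\geq\min(Q(M,g),Q_n)$ by the argument which ends Step 4.

It remains to estimate $\kappa_n$. We have $\omega_d/|B^d|=d\int_0^\pi\sin^{d-1}t\,dt$. This equals $3\pi/2$ for $d=3$, and it is at most $4d/3$ for $d\geq4$. Hence $t_n\to1$, and
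$$t_4=\frac34\Big(\frac2{3\pi}\Big)^{1/3}>0.447,\qquad t_n\geq\frac89\Big(\frac3{16}\Big)^{1/4}>0.584\quad(n\geq5).$$
The number $1+b_{n,m}^2/(2m-3)$ is at most $7/3$ when $m\geq3$. When $m=2$, it equals $25/9$ for $n=4$ and is at most $41/16$ for $n\geq5$. By Proposition \ref{caps},
$$\kappa_4\geq\frac35\,t_4>\frac14,\qquad\kappa_n\geq\frac4{\sqrt{41}}\,t_n>\frac13\quad(n\geq5).$$

Finally, let $\ep>0$ and choose $m_0$ with $(1+\frac4{2m_0-3})^{-1/2}\geq1-\ep$. Proposition \ref{caps} gives $\Lambda_{n,m}/Q_n\geq(1-\ep)t_n$ for all $m\geq m_0$. Proposition \ref{collars} deals with the finitely many $m<m_0$. So $\liminf\kappa_n\geq1-\ep$, and $\kappa_n\to1$. \qed

\subsection{Proof of Corollary \ref{cor}}
The pair $(M,\pa M)$ is $1$-connected. By Wall's theorem \cite{W}, a $j$-connected pair $(M,\pa M)$ with $j\leq n-4$ has a handle decomposition on $\pa M$ without handles of index at most $j$. We use this with $j=1$. The dual decomposition builds $M$ from a ball by attaching handles of index at most $n-2$. In dimension $4$, such a decomposition is part of the assumption. Since $\sigb(B^n)=Q_n$, Theorem \ref{main}, applied to one handle at a time, gives $\sigb(M)\geq\kappa_nQ_n$. \qed

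\begin{thebibliography}{99}

\bibitem{ADH1} B. Ammann, M. Dahl and E. Humbert, {\it Smooth Yamabe invariant and surgery}, J. Differential Geom. {\bf 94} (2013), 1--58.

\bibitem{ADH2} B. Ammann, M. Dahl and E. Humbert, {\it The conformal Yamabe constant of product manifolds}, Proc. Amer. Math. Soc. {\bf 141} (2013), 295--307.

\bibitem{Be} W. Beckner, {\it Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. {\bf 138} (1993), 213--242.

\bibitem{Br} S. Brendle, {\it The isoperimetric inequality for a minimal submanifold in Euclidean space}, J. Amer. Math. Soc. {\bf 34} (2021), 595--603.

\bibitem{CLW} X. Chen, M. Lai and F. Wang, {\it Escobar--Yamabe compactifications for Poincar\'e--Einstein manifolds and rigidity theorems}, Adv. Math. {\bf 343} (2019), 16--35.

\bibitem{E88} J. F. Escobar, {\it Sharp constant in a Sobolev trace inequality}, Indiana Univ. Math. J. {\bf 37} (1988), 687--698.

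\bibitem{E92} J. F. Escobar, {\it Conformal deformation of a Riemannian metric to a scalar flat metric with constant mean curvature on the boundary}, Ann. of Math. {\bf 136} (1992), 1--50.

\bibitem{GL1} M. Gromov and H. B. Lawson, {\it The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. {\bf 111} (1980), 423--434.

\bibitem{GL2} M. Gromov and H. B. Lawson, {\it Spin and scalar curvature in the presence of a fundamental group. I}, Ann. of Math. {\bf 111} (1980), 209--230.

\bibitem{H} E. Humbert, {\it Relative Yamabe invariant and c-concordant metrics}, arXiv:0808.0787.

\bibitem{K} O. Kobayashi, {\it Scalar curvature of a metric with unit volume}, Math. Ann. {\bf 279} (1987), 253--265.

\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, {\it Embedding and surrounding with positive mean curvature}, Invent. Math. {\bf 77} (1984), 399--419.

\bibitem{PY} J. Petean and G. Yun, {\it Surgery and the Yamabe invariant}, Geom. Funct. Anal. {\bf 9} (1999), 1189--1199.

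\bibitem{SY} R. Schoen and S.-T. Yau, {\it On the structure of manifolds with positive scalar curvature}, Manuscripta Math. {\bf 28} (1979), 159--183.

\bibitem{S} F. Schwartz, {\it Monotonicity of the Yamabe invariant under connect sum over the boundary}, Ann. Global Anal. Geom. {\bf 35} (2009), 115--131.

\bibitem{St} E. M. Stein, {\it Interpolation of linear operators}, Trans. Amer. Math. Soc. {\bf 83} (1956), 482--492.

\bibitem{W} C. T. C. Wall, {\it Geometrical connectivity. I}, J. London Math. Soc. (2) {\bf 3} (1971), 597--604.

\bibitem{Y} X. Yao, {\it On the Yamabe invariant of certain compact manifolds with boundary}, arXiv:2302.11445.

\end{thebibliography}

\end{document}
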